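# A short proof of the classification of quasisimple linear groups with a (d/2)-primitive prime divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasby, Niemeyer, Praeger and Zalesski classified the absolutely irreducible quasisimple subgroups of $\mathrm{GL}_d(q)$ whose order is divisible by a primitive prime divisor of $q^{d/2}-1$, and determined which of them contain stingray elements of that order. We give a short proof of both parts. It does not use DiMuro's classification, the theory of almost cyclic elements, or any new machine computation. It also shows that several entries in their tables cannot occur.

## 1. The theorem

Throughout, $d=2e\ge4$, $q=p^a$ with $p$ prime, and $V=\mathbb F_q^d$. The group $G\le \mathrm{GL}(V)$ is quasisimple, absolutely irreducible, and not realisable over a proper subfield. It is not one of the classical groups $\mathrm{SL}_d(q)$, $\mathrm{Sp}_d(q)$, $\mathrm{SU}_d(q^{1/2})$, $\Omega_d^\pm(q)$. Put $S=G/Z(G)$.

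Write $o_r(q)$ for the order of $q$ modulo $r$. We fix a prime $r$ with
$$o_r(q)=e,\qquad\text{and write}\qquad r=ke+1 .$$
An element of order $r$ is a *stingray element* if its fixed space has dimension $e$. It then acts irreducibly on a complement.

We use Atlas notation, with $L_n^+=L_n$ and $L_n^-=U_n$. The condition $o_r(q)=e$ applies in all four lists below.

**List A.** $G=A_n$ acts on its fully deleted permutation module, $q=p$, and $r\in\{e+1,d+1\}$. Here $d=n-1$ if $p\nmid n$, and $d=n-2$ otherwise.

**List B (defining characteristic).** $W$ is the natural module and $W^{(p^j)}$ is a Frobenius twist. We describe $V$ over $\overline{\mathbb F}_p$, up to automorphisms of the covering group.

| | $S$ | $d$ | $V$ | Conditions |
|---|---|---|---|---|
| B1 | $L_2(q)$ | 4 | $S^3W$ | $p\ge5$ |
| B2 | $L_2(q)$ | 4 | $W\otimes W^{(p^j)}$ | $0<j<a$, $2j\ne a$ |
| B3 | $L_n(q)$, $U_n(q^{1/2})$, $n=3,5$ | $2n$ | $S^2W$ ($n=3$, $p$ odd), $\Lambda^2W$ ($n=5$) | $r$ divides $q^{n/2}+1$ if unitary |
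| B4 | $U_6(q)$ | 20 | $\Lambda^3W$ | |
| B5 | $G_2(q)$ | 6 | | $q>p=2$ |
| B6 | $\Omega_7(q)$, $P\Omega_8^-(q^{1/2})$ | 8 | (half-)spin | |
| | $\Omega_9(q)$, $P\Omega_{10}^+(q)$ | 16 | (half-)spin | |
| B7 | ${}^3D_4(s)$, $q=s^3$ | 8 | | $r$ divides $s^4-s^2+1$ |
| B8 | $L_2(q^4)$ | 16 | $\bigotimes_{i=0}^3W^{(q^i)}$ | |
| B9 | $L_4(q^2)$, $\mathrm{PSp}_4(q^2)$ | 16 | $W\otimes W^{(q)}$ | |

For even $q$, read $\Omega_{2n+1}(q)$ as $\mathrm{Sp}_{2n}(q)$.

**List C (cross-characteristic families, $p\nmid s$).**

| | $S$ | $r$ | $d$ |
|---|---|---|---|
| C1 | $L_n^\varepsilon(s)$, $n$ an odd prime | $(s^n-\varepsilon)/(s-\varepsilon)$ | $r-1$ |
| C2 | $\mathrm{PSp}_{2n}(s)$, $n\ge1$, $s$ odd, $s^n\ge13$ | $(s^n+1)/2$ | $r-1$ |
| C3 | $L_2(s)$, $s\ge16$ even | $s+1$ | $r-1$ |
| C4 | $L_2(s)$, $s\ge7$ prime | $s$ | $r-1$ or $(r-1)/2$ |

**List D (individual groups, on modules not in List A).** The fourth column gives generators of the field $K$ of values of the Brauer character $\chi$; omit $\sqrt{\pm p}$ if it appears. The last column gives $\chi$ on the classes of elements of order $r$ when $r=e+1$.

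| $d$ | $G$ | $r$ | $K$ | $\chi(g)$ |
|---|---|---|---|---|
| 4 | $2.A_5$ ($p\ge5$) | 3, 5 | $\mathbb Q$ | $1$ |
| 4 | $2.A_6$ ($p\ge5$) | 3, 5 | $\mathbb Q$ | $-2,1$ |
| 4 | $A_7$ ($q=2$) | 3 | $\sqrt{-7}$ | $-2,1$ |
| 4 | $2.A_7$ | 3, 5 | $\sqrt{-7}$ | $-2,1$ |
| 4 | $\mathrm{SL}_2(7)$ | 3 | $\sqrt{-7}$ | $1$ |
| 4 | $4.L_3(4)$ ($q=9$) | 5 | $\sqrt{-1},\sqrt{-7}$ | |
| 4 | $2.U_4(2)$ ($p\ge5$) | 5 | $\sqrt{-3}$ | |
| 6 | $2.A_7$ ($q=9$) | 7 | $\sqrt2$ | |
| 6 | $6.A_7$ | 7 | $\sqrt{-3},\sqrt2$ | |
| 6 | $3.A_7$, $6.L_3(4)$, $6.U_4(3)$, $3.U_4(3)$ ($q=4$) | 7 | $\sqrt{-3}$ | |
| 6 | $3.M_{22}$ ($q=4$) | 7 | $\sqrt{-3},\sqrt{-11}$ | |
| 6 | $J_2$ ($q=4$), $2.J_2$ | 7 | $\sqrt5$ | |
| 8 | $A_9$ ($q=2$), $2.A_8$, $2.A_9$, $2.\mathrm{Sp}_6(2)$ | 5 | $\mathbb Q$ | $-2$ |
| 8 | $2.\Omega_8^+(2)$ | 5 | $\mathbb Q$ | $3,-2,-2$ |
| 8 | $2.\mathrm{Sz}(8)$ ($q=5$) | 13 | $c_{13}$ | |
| 10 | $M_{11}$ | 11 | $\mathbb Q$ or $\sqrt{-2}$ | |
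| 10 | $M_{12}$ ($q=3$) | 11 | $\mathbb Q$ | |
| 10 | $2.M_{12}$ | 11 | $\sqrt{-2}$ | |
| 10 | $2.M_{22}$ | 11 | $\sqrt{-7}$ | |
| 12 | $2.G_2(4)$ | 7, 13 | $\mathbb Q$ | $-2$ |
| 12 | $2.\mathrm{Suz}$ ($q=3$) | 7 | $\mathbb Q$ | $-2$ |
| 12 | $3.\mathrm{Suz}$ ($q=4$) | 13 | $\sqrt{-3}$ | |
| 12 | $6.\mathrm{Suz}$ | 7, 13 | $\sqrt{-3}$ | $-2$ |
| 18 | $J_3$ ($q=9$) | 19 | $\sqrt5$ | |
| 18 | $3.J_3$ | 19 | $\sqrt{-3},\sqrt5$ | |
| 20 | $J_1$ ($q=2$), $\mathrm{HS}$ ($q=2$) | 11 | $\mathbb Q$ | $-2$ |
| 22 | $M_{23}$ ($p\ge3$), $M_{24}$ ($q=3$), $\mathrm{Co}_3$ ($q=2,3$), $\mathrm{Co}_2$ ($q=2$) | 23 | $\mathbb Q$ | |
| 24 | $\mathrm{Co}_1$ ($q=2$), $2.\mathrm{Co}_1$ | 13 | $\mathbb Q$ | $-2$ |
| 28 | $2.\mathrm{Ru}$ | 29 | $\sqrt{-1}$ | |

A condition in parentheses applies only to the group just before it. Since $Z(G)$ consists of scalars, its order is always prime to $p$ and to $r$.

**Theorem.**

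**(a)** $G$ has an element of order $r$ if and only if $(G,V,r)$ is in one of Lists A–D.

**(b)** $G$ has a stingray element of order $r$ if and only if one of the following holds:

1. List A, with $r=e+1$.
2. B1, with $r=3$. Then $q\equiv2\pmod3$.
3. B2, with $r\mid p^{a'}+1$, where $a'=\gcd(a,j)$. Then $a/a'$ is odd and greater than 1.
4. List D, with $(d,r)=(4,3)$. Then $G$ is $2.A_5$, $2.A_6$, $A_7$, $2.A_7$ or $\mathrm{SL}_2(7)$.
5. List D, with $G=2.\Omega_8^+(2)$ and $(d,r)=(8,5)$.

### Previous work

Guralnick, Penttila, Praeger and Saxl [GPPS] treated primes with $o_r(q)>d/2$. DiMuro treated $d/3<o_r(q)\le d/2$, in [DiM] and, for defining characteristic, in his thesis.

The theorem above is [GNPZ, Theorem 1.2], slightly sharpened (see §7). I know of no other proof. Outside defining characteristic, the proof in [GNPZ] extracts (a) from DiMuro's classification, using GAP to determine fields. In defining characteristic it uses a separate four-case analysis. For (b) it relies on five papers of Zalesski and his coauthors on almost cyclic elements and eigenvalue multiplicities.

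### What is new

The proof below has three simplifications.

- In defining characteristic, we apply the condition on $r$ to a single Steinberg factor of $V$. This gives one relation, (2), for all Lie types at once. Part (b) becomes a short calculation modulo $r$.
- The character value of a stingray element has degree exactly $k$ over $\mathbb Q$. Outside defining characteristic this settles every case with $k>1$ except $2.\mathrm{Sz}(8)$, including all of List C.
- For $r\ge17$ almost all exceptions to the standard degree bounds disappear. For $r\le13$ there are only seven possible dimensions. This division replaces DiMuro's classification.

Comparing $r$ with lower bounds for $d$ is the method of [GPPS]. The formula $d=m^f$ in §3 is standard [KL, §5.4]. Parts (i) and (iv) of Lemma 1 also appear in [GNPZ, §4]. We reprove the last two items.

We use the classification of finite simple groups and general results on representations of small degree, stated below as Facts. None of the Facts concerns primitive prime divisors or eigenvalue multiplicities. A finite look-up in published tables remains; §6 specifies it and records its whole outcome.

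## 2. A Galois lemma

In every line of Lists A–D, $r$ divides $|G|$, so Cauchy's theorem gives the "if" part of (a). From now on, let $g\in G$ have order $r$. Then $r$ is odd, $r$ divides $|S|$, and
$$d\mid 2(r-1).\tag{1}$$
Let $\chi$ be the Brauer character of $V$ and $K$ its field of values. Let $\zeta$ denote a primitive $r$th root of unity, and put $r^*=(-1)^{(r-1)/2}r$.

An absolutely irreducible module $M$ in characteristic $p$ is realisable over $\mathbb F_{p^j}$ exactly when $M^{(p^j)}\cong M$. So $q$ is the least $p^j>1$ for which the map $\xi\mapsto\xi^{p^j}$ on $p'$-roots of unity fixes $K$. In particular, $K$ and $p$ determine $q$.

**Lemma 1.**

(i) Either $g$ is a stingray element or it has no nonzero fixed vector.

(ii) If $\sqrt{r^*}\in K$, then $k$ is even.

(iii) If $g$ is a stingray element, then $[\mathbb Q(\chi(g)):\mathbb Q]=k$.

(iv) If $k=1$, then $\chi(g)=e-1$ for a stingray element, and $\chi(g)=-2$ otherwise.

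*Proof.* A nontrivial irreducible $\mathbb F_q\langle g\rangle$-module has dimension $e$. Its eigenvalues are $\zeta^u$, with $u$ running over a coset of $\langle q\rangle$ in $(\mathbb Z/r)^\times$. The module $V$ has one or two such summands. This gives (i) and (iv).

In (ii), the map $\zeta\mapsto\zeta^q$ fixes $\sqrt{r^*}$. So $q$ is a square modulo $r$, and $k$ is even.

The only rational linear relation among the $r$th roots of unity is that their sum is zero. Hence $d$ and $\chi(g)$ determine the eigenvalues of $g$ with multiplicity. For a stingray element, the stabiliser of $\chi(g)$ in $(\mathbb Z/r)^\times$ is therefore the stabiliser of one coset of $\langle q\rangle$. This subgroup has index $k$, which proves (iii). ∎

**Deleted permutation modules.** Suppose $V$ is the fully deleted permutation module of $G=A_n$. Then $q=p$. If $g$ has $c$ cycles of length $r$, it has $c(r-1)=cke$ nontrivial eigenvalues on the permutation module, and hence on $V$. So $ck\le2$, which gives List A.

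The element $g$ is a stingray element exactly when $c=k=1$. This gives (b)(1). The case $c=2$ requires $n=2r=d+2$, and so $p=2$.

From now on we exclude these modules.

We treat $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $U_3(3)$ and $L_2(8)$. The Tits group is excluded by (1): its prime divisors are at most 13 and its nontrivial degrees are at least 26 [At, MAt].

## 3. Defining characteristic

Suppose $S$ is of Lie type in characteristic $p$. Exceptional Schur multipliers are $p$-groups, so $G$ is a quotient of the simply connected group $H$, with field parameter $s=p^b$.

Let $X$ be the type of the root system. We regard $B_n$ as $C_n$ if $p=2$ or $n=2$. Put $\delta=2$ for ${}^2A_n,{}^2D_n,{}^2E_6$, put $\delta=3$ for ${}^3D_4$, and put $\delta=1$ otherwise, including for Suzuki and Ree groups. Then $H$ lies in the untwisted group $X(s^\delta)$.

**Fact 1** (Steinberg [St]; see [KL, §5.4]). Every irreducible $\overline{\mathbb F}_pH$-module is uniquely of the form $\bigotimes_{i=0}^{b-1}M_i^{(p^i)}$, with each $M_i$ restricted and irreducible. For Suzuki and Ree groups, only highest weights supported on short simple roots are used. On restricted modules, $M\mapsto M^{(s)}$ acts as a diagram symmetry $\tau$ of order $\delta$.

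**Fact 2** (Lübeck [Lü]). Let $h$ be the Coxeter number of $X$. Up to graph automorphisms, the restricted irreducible modules of even dimension between $4$ and $2h$ are:

- natural modules of types $A,C,D$, and $\Lambda^2W$ for $A_3$;
- $S^3W$ for $A_1$ ($p\ge5$), $S^2W$ for $A_2$ ($p$ odd), and $\Lambda^2W$ for $A_4$;
- the (half-)spin modules for $B_3,B_4,D_4,D_5$, and for $C_3,C_4$ if $p=2$;
- the 6-dimensional module for $G_2$ if $p=2$.

If $\tau\neq1$, the $\tau$-invariant restricted irreducible modules of even dimension at most $4h$ are the natural module of $D_n$ (with $\delta=2$) and modules of dimension 8 for $A_2$, 6 or 14 for $A_3$, and 20 for $A_5$.

### The modules

Write $V$ as in Fact 1. Let $q^f=s^t$ be the least common power of $q$ and $s$, so that $\gcd(f,t)=1$. Since $V^{(s^\delta)}\cong V$, we have $a\mid\delta b$, and hence $t\mid\delta$.

Since $V^{(q)}\cong V$, uniqueness shows that $\dim M_i$ is constant on the cosets of $\langle a\rangle$ in $\mathbb Z/b$. These cosets have size $f$. Thus $d=m^f$, where $m$ is the product of the $\dim M_i$ over coset representatives.

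Uniqueness also gives $M_i^{(s^t)}\cong M_i$, so each $M_i$ is realisable over $\mathbb F_{q^f}$. If $M_i$ is nontrivial, $r$ divides the order of the image of $H$ on $M_i$. Put $y=o_r(q^f)$, so that $e\mid fy$. We obtain
$$m^f\mid 2fy,\qquad y\le\dim M_i\le m\quad\text{for each nontrivial }M_i.\tag{2}$$

**Suppose $f>1$.** Then $m$ is even and $m^{f-1}\le2f$. The pair $(m,f)=(2,3)$ violates (2), which leaves three cases.

- $(m,f)=(2,2)$. Then $G=L_2(q^2)=\Omega_4^-(q)$, which is excluded.
- $(m,f)=(2,4)$. This is B8.
- $(m,f)=(4,2)$. By (2), $y=4=\dim M_i$, so $X$ is $A_1$, $A_3$ or $C_2$. Since $t$ is odd, $t=1$ and $s=q^2$. Now $o_r(s)=4$ excludes $A_1$, the $\tau$-invariance of $M_i$ excludes $\mathrm{SU}_4(s)$, and $\mathrm{Sz}(s)$ is excluded because $s$ is a square. This leaves B9.

**Suppose $f=1$.** Then $y=e$. If at least two of the $M_i$ are nontrivial, (2) gives $e^2\le d=2e$. So $d=4$ and we have B2. Here $2j\ne a$, since $V$ is not realisable over a proper subfield.

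Otherwise we may twist so that $V$ is restricted. There are two cases.

*Case $t=\delta$.* Then $r$ divides $|X(q)|$, so $e\le h$ and Fact 2 applies. We discard the modules for which $G$ is classical or realisable over a proper subfield. These include the half-spin modules of untwisted $D_4$, whose image is $\Omega_8^+(q)$.

For $\mathrm{Sz}(q)$ with $e=2$, and for $P\Omega_{10}^-(q^{1/2})$ with $e=8$, the prime $r$ does not divide $|S|$. What remains is B1, B3, B5, B6 and B7. The conditions on $r$ in B3 and B7 say that $r$ divides $|S|$.

*Case $t=1<\delta$.* Then $V$ is $\tau$-invariant, and the order formula for $H$ gives $e\le2h$. Apply the last part of Fact 2. The natural module of ${}^2D_n(q)$ and the 6-dimensional module of $\mathrm{SU}_4(q)$ give $G=\Omega_d^-(q)$. For $\mathrm{SU}_3(q)$ with $e=4$, and for $\mathrm{SU}_4(q)$ with $e=7$, the prime $r$ does not divide $|S|$. This leaves B4.

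### The stingray elements

In List B, $r\nmid|Z(H)|$, so we may regard $g$ as an element of order $r$ in $H$. By Lemma 1(i), we need only decide whether 1 is an eigenvalue of $g$ on $V$.

**B1.** The eigenvalues are $\zeta^{\pm1},\zeta^{\pm3}$. So $g$ is a stingray element exactly when $r=3$.

**B2.** The eigenvalues are $\zeta^{\pm1\pm p^j}$, so the condition is $p^j\equiv\pm1\pmod r$. Since $p^a\equiv-1$, this is equivalent to $p^{a'}\equiv-1$, which forces $a/a'$ to be odd.

**B3, B4, B5.** A coset of a subgroup of odd order in $(\mathbb Z/r)^\times$ contains no pair $\{u,-u\}$.

In B3, $g$ is irreducible on $W$, which has odd dimension. So $g$ fixes no nonzero vector of $W\otimes W$, and hence none of $V$.

In B4, $o_r(q^2)=5$, so $W=W_0\oplus 1$ with $g$ irreducible on the 5-dimensional space $W_0$. As $\langle g\rangle$-modules, $\Lambda^3W\cong\Lambda^2W_0\oplus(\Lambda^2W_0)^*$, and the same argument applies.

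In B5, $V$ is self-dual, so the nontrivial eigenvalues cannot correspond to a single coset of size 3.

**B6, B7, B8.** We use the following observation.
$$\text{If } o_r(u)=2l \text{ with } l\in\{2,4\},\text{ then }\ \pm1\pm u\pm\dots\pm u^{l-1}\not\equiv0\pmod r.\tag{3}$$
This is clear for $l=2$. For $l=4$, a relation would read $1\pm u^2\equiv\pm u(1\pm u^2)$, with independent signs. Squaring and using $u^4\equiv-1$ gives $u^2\equiv\pm1$, a contradiction.

In B8 the eigenvalues are $\zeta^{\pm1\pm q\pm q^2\pm q^3}$, and by (3) none is 1.

In B6, $o_r(s)=2l$ with $l\in\{2,4\}$, and $\dim W<4l$. So the nontrivial eigenvalues on $W$ are $\zeta^{\pm s^i}$ for $0\le i<l$, each occurring once. The spin weights have the form $\frac12\sum\pm\varepsilon_i$, or $\sum\pm\varepsilon_i$ in type $C$. Hence each eigenvalue on $V$, or its square, has the form $\zeta^{\pm1\pm s\pm\dots\pm s^{l-1}}$. By (3) none is 1.

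In B7, regard $V$ as the natural module for $D_4$. Then $V^{(s)}$ is a half-spin module. A stingray element would have nontrivial eigenvalues $\zeta^{\pm1},\zeta^{\pm q}$ on $V$. By the calculation for B6, it would then have no fixed vector on $V^{(s)}$. This is impossible, because a Frobenius twist preserves the dimension of the fixed space.

**B9.** The element $g$ is irreducible on $W$, so its eigenvalues on $V$ are $\zeta^{q^{2i}+q^{2j+1}}$. None is 1, because $-1\equiv q^4$ is not an odd power of $q$ modulo $r$.

This proves the theorem in defining characteristic. From now on, $S$ is not of Lie type in characteristic $p$.

## 4. The groups $L_2(s)$

Let $S=L_2(s)$ with $s\ge7$ and $s\ne9$. Then $G$ is a quotient of $\mathrm{SL}_2(s)$.

**Fact 3** ([Bu], [HM1, Table 2] and the ordinary character table). For $p\nmid s$, every irreducible Brauer character of $\mathrm{SL}_2(s)$ lifts to an ordinary character. The nontrivial degrees are $s$, $s\pm1$ and, for odd $s$, $(s\pm1)/2$. Moreover:

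- the character of degree $s$ is rational;
- those of degree $(s\pm1)/2$ have field $\mathbb Q\big(\sqrt{(-1)^{(s-1)/2}s}\big)$;
- one of degree $s-1$ equals $-1$ on nontrivial unipotent elements, and equals $-\theta-\theta^{-1}$ on the noncentral elements of a cyclic torus of order $s+1$, where $\theta$ is a linear character with $\theta^2\ne1$.

If $s$ is even, then $d=s$ and $r\in\{s/2+1,s+1\}$. If $r=s/2+1$, then $0\equiv s^2-1\equiv3\pmod r$, so $s=4$. Hence $r=s+1$, which is C3.

If $s$ is odd, then $s=ce+\eta$ with $c\in\{2,4\}$ and $\eta=\pm1$. We claim that
$$r=s\quad\text{or}\quad r=(s+\eta)/2 .$$
If $r$ properly divides $s$, then $r^2\le s\le4r-3$, so $s=9$. Also $r$ does not divide $(s-\eta)/2\in\{e,2e\}$. Finally, $(s+\eta)/2\le2e+1<2r$. This proves the claim.

In either case $r\equiv\eta\pmod e$. If $\eta=-1$, then $e=2$, $G=\mathrm{SL}_2(7)$ and $K=\mathbb Q(\sqrt{-7})$. Lemma 1(ii) excludes $r=7$, and $r=3$ is in List D.

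If $\eta=1$, we obtain C2, C4, or the case $d=s-1$, $r=(s+1)/2$. In this last case $k=1$ and the torus has order $2r$, so $\theta(g)\ne1$. Then $\chi(g)$ is irrational, because $r\ge5$. This contradicts Lemma 1(iv).

For the members of List C found here, either $k=2$ and $\chi(g)$ is rational, or $k=4$ and $[K:\mathbb Q]=2$. By Lemma 1(iii) there are no stingray elements.

## 5. The remaining groups with $r\ge17$

### Alternating groups

**Fact 4.** Let $n\ge15$. A nontrivial irreducible $A_n$-module other than the fully deleted permutation module has dimension at least $n(n-5)/4$ (James [Ja, Theorem 7], with Clifford's theorem). A faithful irreducible $2.A_n$-module has dimension divisible by $2^{\lfloor(n-w-1)/2\rfloor}$, where $w$ is the number of ones in the binary expansion of $n$ (Wagner [Wa]).

Here $n\ge r\ge17$. Since $2^w\le n+1$, the second bound is at least $2^{(n-2)/2}/\sqrt{n+1}$. Both bounds exceed $2(n-1)$, contrary to (1).

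### Linear groups, unitary groups, and symplectic groups over fields of odd order

For $S=L_n^\varepsilon(s)$ with $n\ge3$, put
$$N_i=\frac{s^i-\varepsilon^i}{s-\varepsilon},\qquad N=N_n=sN_{n-1}+\varepsilon^{n-1}.$$

**Fact 5** ([GT, Theorem 1.1], [HM3], [GMST, Theorems 2.1 and 2.7]). Suppose $|S|$ has a prime divisor at least 17.

For $L_n^\varepsilon(s)$ with $n\ge3$, we have $d\ge sN_{n-1}-1$. If $n$ is odd, the dimensions of the irreducible Weil modules lie in $\{N-2,N-1,N\}$. One of dimension $N-1$ is the reduction of the rational-valued unipotent Weil character.

For $\mathrm{PSp}_{2n}(s)$ with $s$ odd and $n\ge2$, the Weil modules have dimension $(s^n\pm1)/2$. Their character values lie in $\mathbb Q\big(\sqrt{(-1)^{(s-1)/2}s}\big)$.

A nontrivial irreducible module that is not a Weil module satisfies the following bounds.

| $S$ | $d\ge$ |
|---|---|
| $L_3(s)$, $3\nmid s-1$ | $(s-1)(s^2-1)$ |
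| $U_3(s)$, $3\nmid s+1$ | $(2s^3-s^2+2s-3)/3$ |
| $L_n(s)$, $n\ge5$ odd | $(s^{n-1}-1)\left(\frac{s^{n-2}-s}{s-1}-1\right)$ |
| $U_n(s)$, $n\ge5$ odd | $N\,\frac{s^{n-1}-s^2}{s^2-1}-1$ |
| $\mathrm{PSp}_{2n}(s)$, $s$ odd | $\frac{(s^n-1)(s^n-s)}{2(s+1)}$ |

**Let $S=L_n^\varepsilon(s)$.** Then
$$2r\ge d+2\ge sN_{n-1}+1\ge N,$$
so $r>N_i$ for all $i<n$. If $r$ divided $s(s-\varepsilon)$, we would have $s\ge16$ and $2(s+1)\ge2r>s(s-1)$, which is false. Hence $r\mid N$, and $N\in\{r,2r\}$.

If $n$ were composite, $N$ would be a product of two factors greater than 2. For $n=4$ these are $s+\varepsilon$ and $s^2+1$; the groups $U_4(2)$ and $U_4(3)$ are excluded by $r\ge17$. For larger $n$ they are $N_i$ and $N/N_i$, where $i\ge3$ is a proper divisor of $n$. So $n$ is an odd prime, $N$ is odd, and $N=r$.

If $n=3$, it follows that $s\ge5$ and $3\nmid s-\varepsilon$. Each of the first four bounds in the table now exceeds $2(N-1)$; the third is at least $5(s^{n-1}-1)$ and the fourth is at least $4N-1$. So $V$ is a Weil module. Since $d$ is even, $d=N-1$, which is C1.

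**Let $S=\mathrm{PSp}_{2n}(s)$, with $s$ odd and $n\ge2$.** Then $r\le(s^n+1)/2$, so $s^n\ge33$ and $d\le s^n-1$. By Fact 5, $V$ is a Weil module and $d=(s^n\pm1)/2$.

Now $r>(s^n-1)/4\ge\max\{s,(s^{n-1}+1)/2\}$, so $r$ divides one of $(s^n\pm1)/2$. Since $r\nmid d$ and $2r\ge d+2$, we get $r=d\pm1$. As $r\equiv1\pmod e$ and $e\ge8$, we have $r=d+1$, which is C2.

In both families $k=2$ and $\chi(g)\in K\cap\mathbb Q(\zeta)=\mathbb Q$. By Lemma 1(iii) there are no stingray elements.

### Other groups of Lie type

**Fact 6** (Landazuri–Seitz [LS]; see [KL, Table 5.3.A]). If $|S|$ has a prime divisor at least 17, then $d$ satisfies the bound in the last column below.

The middle column follows from the order formulae. The lower limits on $s$ follow from $r\ge17$.

| $S$ | $r-1\le$ | $d\ge$ |
|---|---|---|
| $\mathrm{Sp}_{2n}(s)$, $s$ even, $n\ge2$ | $s^n$ | $s^{n-1}(s^{n-1}-1)(s-1)/2$ |
| $\Omega_{2n+1}(s)$, $s$ odd, $n\ge3$ | $s^n$ | $s^{n-1}(s^{n-1}-1)$ |
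| $P\Omega^\pm_{2n}(s)$, $n\ge4$ | $s^n$ | $s^{n-2}(s^{n-1}-1)$ |
| $\mathrm{Sz}(s)$, $s\ge32$ | $s+\sqrt{2s}$ | $(s-1)\sqrt{s/2}$ |
| ${}^2G_2(s)$, $s\ge27$ | $s+\sqrt{3s}$ | $s(s-1)$ |
| $G_2(s)$, $s\ge5$ | $s^2+s$ | $s(s^2-1)$ |
| ${}^3D_4(s)$, $s\ge3$ | $s^4-s^2$ | $s^3(s^2-1)$ |
| ${}^2F_4(s)$, $s\ge8$ | $s^4$ | $s^4(s-1)$ |
| $F_4(s)$ | $s^4$ | $s^6(s^2-1)$, or 44 if $s=2$ |
| $E_6(s)$, ${}^2E_6(s)$, $E_7(s)$ | $s^9$ | $s^9(s^2-1)$ |
| $E_8(s)$ | $s^{15}$ | $s^{27}(s^2-1)$ |

Comparison with (1) leaves only $\mathrm{Sp}_4(4)$, $\mathrm{Sp}_8(2)$ and $\Omega_8^-(2)$. For these groups $r=17$ and $d\ge18$, so $d=32$.

## 6. The finite remainder

By (1) and the preceding sections, three cases are left:

- $r\le13$, so that $d\in\{4,6,8,10,12,20,24\}$;
- $S$ is sporadic and $17\le r\le71$, so that $d\le140$;
- $S$ is $\mathrm{Sp}_4(4)$, $\mathrm{Sp}_8(2)$ or $\Omega_8^-(2)$, and $d=32$.

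**Fact 7** (Hiss–Malle [HM1], [HM2, Table 2]). The cited table lists the faithful absolutely irreducible representations of degree at most 250 of quasisimple groups, with their characteristics and Brauer character fields. It omits only defining characteristic, deleted permutation modules, and the groups $L_2(s)$ and $\mathrm{SL}_2(s)$.

For $S=A_5$ and $A_6$ we use [At, MAt].

### Proof of (a)

The table has no entry in the third case. In the second case, the entries satisfying (1) are those for $J_3$ ($d=18$), $M_{23}$ and $M_{24}$ ($d=22,44$), $\mathrm{Co}_2$ and $\mathrm{Co}_3$ ($d=22$), and $\mathrm{Ru}$ ($d=28$).

In the first case, take each entry in the seven dimensions, and each prime $r\ne p$ dividing $|G|$ with $r\le13$ and $e\mid r-1$. Apart from lines of List D, the complete outcome of the first two cases is as follows.

1. Five members of List C. These are $U_3(3)$ with $d=6$, $U_5(2)$ with $d=10$, and $L_3(3)$ and $U_3(4)$ with $d=12$, all having $K=\mathbb Q$; and $S=\mathrm{PSp}_4(5)$ with $d=12$ and $K=\mathbb Q(\sqrt5)$.

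2. Entries with $\sqrt{r^*}\in K$ and $k$ odd, which Lemma 1(ii) excludes. These are $2.U_4(2)$ with $(d,r)=(4,3)$; $2.A_7$ with $(d,r)=(4,7)$; and $A_6$, $2.A_6$, $4.L_3(4)$ with $(d,r)=(8,5)$.

3. The following entries, which are excluded because $o_r(q)\ne d/2$.

| $G$ | $d$ | $q$ | $r$ | $o_r(q)$ |
|---|---|---|---|---|
| $A_7$ | 4 | 2 | 5, 7 | 4, 3 |
| $4.L_3(4)$ | 4 | 9 | 7 | 3 |
| $2.L_3(4)$ | 6 | 3 | 7 | 6 |
| $M_{12}$, $M_{22}$ | 10 | 2 | 11 | 10 |
| $6.A_7$ | 12 | 25 | 7 | 3 |
| $2.\mathrm{Suz}$ | 12 | 3 | 13 | 3 |
| $3.\mathrm{Suz}$ | 12 | 4 | 7 | 3 |
| $\mathrm{Ru}$ | 28 | 2 | 29 | 28 |
| $M_{23}$, $M_{24}$ | 44 | 2 | 23 | 11 |

This completes the proof of (a).

### Proof of (b)

It remains to treat List D and the five groups in item 1.

**Suppose $k>1$.** Unless $G=2.\mathrm{Sz}(8)$, the field $K$ is generated by square roots of integers prime to $r$. Hence $K\cap\mathbb Q(\zeta)=\mathbb Q$, and Lemma 1(iii) excludes stingray elements.

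For $2.\mathrm{Sz}(8)$, the value $\chi(g)$ is a conjugate of $-1-c_{13}$, where $c_{13}=\zeta+\zeta^5+\zeta^{8}+\zeta^{12}$ [MAt]. This is a sum of eight nontrivial 13th roots of unity. Since $d=8$ and $\chi(g)$ determine the eigenvalues, $g$ has no nonzero fixed vector.

**Suppose $k=1$.** By Lemma 1(iv), the last column of List D gives exactly (b)(4) and (b)(5). In each of these groups one class consists of stingray elements; for $A_7$ and $2.A_7$ it is 3B.

The values in that column are in [At, MAt], except for the modular characters of $\mathrm{Suz}$ and $\mathrm{Co}_1$. We obtain these by restriction.

For $S=\mathrm{Suz}$ we have $r=7$ and $p$ odd. The subgroup $G_2(4)$ contains a Sylow 7-subgroup of $S$. By Fact 7 its least nontrivial projective degree in odd characteristic is 12. So $V$ restricts irreducibly to $2.G_2(4)$, and $\chi(g)=-2$.

For $S=\mathrm{Co}_1$ we have $r=13$. The subgroup $3.\mathrm{Suz}{:}2$ contains a Sylow 13-subgroup of $S$. So we may assume that $g$ lies in a subgroup $L$ of $G$, where $L=3.\mathrm{Suz}$ if $p=2$ and $L=6.\mathrm{Suz}$ otherwise.

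By Fact 7, each nontrivial composition factor of $L$ on $V\otimes\overline{\mathbb F}_p$ has dimension 12 and character values in $\mathbb Q(\sqrt{-3})$. Its character is thus rational at $g$, so the eigenvalues of $g$ on it are the twelve nontrivial 13th roots of unity. It remains to exclude trivial composition factors.

For odd $p$ there are none, since $-1\in L$. For $p=2$, a trivial factor would leave room for only one nontrivial factor. A generator of $Z(L)\cong C_3$ would then have just one primitive cube root of unity among its eigenvalues. This is impossible, because it is inverted in $3.\mathrm{Suz}{:}2$. Hence $\chi(g)=-2$, and the theorem is proved. ∎

## 7. Comparison with the statement in [GNPZ]

The hypothesis in [GNPZ] is that $G$ contains no classical group, which implies ours. List A is their Table 2. Lists C and D lie in their Tables 3–6, and List B corresponds to their Table 7. The stingray markings agree. Their extra condition in C2, that $s^n=u^{2^c}$ for a prime $u$, follows from the primality of $r$, since $(v+1)/2$ divides $(v^i+1)/2$ for odd $v$ and $i$.

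Two points in their Table 7 must be read as made explicit here.

- In line 6, the condition $p\ge5$ belongs to B1 only. In B2 the integer $a'$ is determined by the module, as in their proof.
- In lines 4 and 13, $r$ must divide $|S|$. This is the condition in B3 and B7.

Finally, the proof shows that no group satisfying the hypotheses realises any of the following entries of their tables:

- $2.A_7$ and $\mathrm{SL}_2(7)$ with $(d,r)=(4,7)$;
- $4.L_3(4)$ with $(d,r)=(8,5)$;
- $2.U_4(2)$ with $(d,r)=(4,3)$, which is listed there as a stingray example;
- $L_2(s)$ with $d=s-1$ and $r=(s+1)/2$, for $s\ge7$;
- $U_7(q)$, $U_8(q)$ and $U_9(q)$ in dimensions 28, 28 and 36, whose modules require $\mathbb F_{q^2}$.

Removing empty entries does not affect either equivalence, so the theorem above gives [GNPZ, Theorem 1.2] in full.
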